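\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title[Probabilistic identities in characteristic zero]{Probabilistic identities imply identities in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated, virtually residually torsion-free nilpotent group with a probabilistic identity is virtually solvable, and so satisfies an identity. A similar result holds for pro-$p$ groups. Both follow from a bound on the derived length of an algebraic group with a coset identity, which is independent of its dimension. The main tool is a study of almost identities of Lie algebras with a finite group of automorphisms.
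\end{abstract}

\maketitle

A theorem of Larsen and Shalev \cite{LS1} says that a finitely generated linear group is virtually solvable if some non-trivial word vanishes in its finite quotients with probability bounded away from zero. Earlier, Breuillard and Gelander \cite[Theorem 8.4]{BG} had reached the same conclusion from a coset identity. Shalev \cite[Conjectures 2 and 3]{Sh} conjectured that a finitely generated pro-$p$ group with a probabilistic identity or a coset identity satisfies an identity, and the corresponding questions for residually finite groups and for finite groups are posed in \cite{LS1}. The answers are positive for the words $[x,y]$ and $x^2$ by Neumann \cite{N} and Mann \cite{M}, and for compact analytic groups over local fields by Kionke, Otmen, Toti, Vannacci and Weigel \cite{KOTVW}. The analogue for algebras is proved in \cite{LS2}.

The results on linear and analytic groups depend on finite dimensionality. They say nothing about a group all of whose linear quotients are virtually solvable, with derived lengths tending to infinity. In this paper we remove the bound on the dimension, for all words, in characteristic zero.

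Throughout, $w$ is a non-trivial element of the free group of rank $n$. For a finite group $G$, let $P_G(w)$ be the proportion of $n$-tuples in $G$ on which $w$ vanishes. We call $w$ a \emph{probabilistic identity} of $\Gamma$ if $P_G(w)$ is bounded away from zero on the finite quotients $G$ of $\Gamma$ (the continuous ones, if $\Gamma$ is profinite). We call $w$ a \emph{coset identity} if it vanishes on $\Delta g_1\times\cdots\times\Delta g_n$ for some subgroup $\Delta$ of finite index and some $g_i\in\Gamma$. A residually finite group without probabilistic identities is \emph{randomly free}: almost every tuple in its profinite completion freely generates a free group.

By the \emph{number of components} of a representation $\Gamma\to\GL_s(\C)$ we mean the number of connected components of the Zariski closure of its image. Here is our main theorem.

\begin{thm}
\label{main}
Let $\Gamma$ be a finitely generated group which has a residually torsion-free nilpotent subgroup of finite index. More generally, let $\Gamma$ be any finitely generated group whose elements are separated by complex representations, of arbitrary degrees, with a bounded number of components. Then the following are equivalent.

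(i) $\Gamma$ satisfies a probabilistic identity.

(ii) $\Gamma$ satisfies a coset identity.

(iii) $\Gamma$ satisfies an identity.

(iv) $\Gamma$ is virtually solvable.
\end{thm}

Thus $\Gamma$ is either virtually solvable or randomly free. The word in (i) need not be an identity of any subgroup of finite index, as the word $x^2$ and the infinite dihedral group show. Theorem~\ref{main} comes from a uniform statement about algebraic groups.

\begin{thm}
\label{algebraic}
For every $w$ and every positive integer $m$ there is an integer $k=k(w,m)$ with the following property. If $G$ is a complex linear algebraic group with at most $m$ components, and $w$ vanishes on some component of $G^n$, then $G^\circ$ is solvable of derived length at most $k$.
\end{thm}

For power words this follows from Kreknin's theorem on fixed-point-free automorphisms \cite{Kr}. For Engel words and $m=1$ it follows from Zelmanov's theorem on Engel Lie algebras \cite{Z}.

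For general words we need a theorem on Lie algebras. Let $Q$ be a finite group. A \emph{$Q$-Lie algebra} is a complex Lie algebra on which $Q$ acts by automorphisms. Its identities are Lie polynomials in the expressions $x_i^q$ ($q\in Q$), and those involving only the $x_i$ are called \emph{ordinary}. Put $\delta_0=x_1$ and
$$\delta_{j+1}=[\delta_j(x_1,\ldots,x_{2^j}),\delta_j(x_{2^j+1},\ldots,x_{2^{j+1}})].$$
The values of $\delta_j$ in $L$ span the \emph{derived term} $L^{(j)}$. A variety of $Q$-Lie algebras is \emph{solvable} if it satisfies some $\delta_j$.

\begin{thm}
\label{lie}
Every non-solvable variety of $Q$-Lie algebras contains a non-zero finite dimensional semisimple algebra.
\end{thm}

Razmyslov showed that the variety generated by $\fsl_2$ is a minimal non-solvable variety (see \cite{R}), and for $Q=1$ the theorem says that there is no other. For probabilistic and coset identities it is the equivariant statement that is needed.

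We do not settle the questions of \cite{Sh} and \cite{LS1} for arbitrary pro-$p$ groups or arbitrary finite groups. Our proof also gives no explicit value for $k(w,m)$.

We first deduce the results on groups, together with two further consequences, from Theorem~\ref{lie}.

Let $t=(t_1,\ldots,t_n)\in Q^n$ satisfy $w(t)=1$. The Campbell--Hausdorff formula gives
$$w(e^{x_1}t_1,\ldots,e^{x_n}t_n)=\exp(W_1+W_2+\cdots),$$
where $W_i$ is a homogeneous Lie polynomial of degree $i$ in the $x_j^q$ with rational coefficients. Let $\cV(w,t)$ be the variety of $Q$-Lie algebras defined by all the $W_i$. If $Q$ is a subgroup of a complex linear algebraic group $G$, then
\begin{equation}
\label{criterion}
\Lie G\in\cV(w,t)\iff w\text{ vanishes on }G^\circ t_1\times\cdots\times G^\circ t_n.
\end{equation}
Indeed, the series converges near $0$, and every analytic neighborhood of $1$ in $G^\circ$ is Zariski-dense.

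\begin{lem}
\label{word}
(i) If $G$ is a complex linear algebraic group and $w$ vanishes on a component of $G^n$, then $G^\circ$ is solvable.

(ii) The variety $\cV(w,t)$ is solvable.
\end{lem}

\begin{proof}
If $G^\circ$ is not solvable, it contains a free group of rank $2$. This subgroup and the coordinates of a point of the given component generate a linear group $\Gamma$, in which $w$ vanishes on a product of cosets of $\Gamma\cap G^\circ$. This contradicts the theorem of Breuillard and Gelander quoted above, and proves (i).

If $\cV(w,t)$ were not solvable, it would contain a non-zero finite dimensional semisimple algebra by Theorem~\ref{lie}. Let $S$ be its adjoint group. By (\ref{criterion}), the group $S\rtimes Q$ would contradict (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algebraic}]
We may assume that $G$ has exactly $m$ components. By Lemma~\ref{word}(i) and the Levi decomposition, $G=U\rtimes R$, where $U$ is unipotent and $T=R^\circ$ is a torus. The class of $R$ in $H^2(R/T,T)$ is killed by $m$. As $T$ is divisible, this class comes from the $m$-torsion subgroup $T[m]$. Hence $R$ has a finite subgroup $R_0$ which meets every component and satisfies $R_0\cap T=T[m]$.

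Choose $t\in R_0^n$ in the given component and let $Q=\langle t_1,\ldots,t_n\rangle$. The abelian group $Q\cap T$ has index at most $m$ in $Q$, exponent dividing $m$, and at most $nm$ generators. So $|Q|\le m^{nm+1}$, and there are finitely many possibilities for $(Q,t)$ up to isomorphism. By (\ref{criterion}), $\Lie G$ lies in $\cV(w,t)$, and Lemma~\ref{word}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $\Delta$ is a residually torsion-free nilpotent normal subgroup of finite index $m$. Each of its torsion-free nilpotent quotients has a faithful unipotent representation. The induced representations separate the elements of $\Gamma$. They are unipotent on $\Delta$, so they have at most $m$ components. It is therefore enough to treat the more general case.

The implications (iv) $\Rightarrow$ (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are clear. Let $w$ be a probabilistic identity of $\Gamma$, let $\rho$ be a representation with at most $m$ components, and let $G$ be the Zariski closure of $\rho(\Gamma)$. A probabilistic identity of a finitely generated linear group is a coset identity \cite[Theorem 1.4]{LS1}. So $w$ vanishes on a component of $G^n$.

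The intersection $\Gamma_0$ of all subgroups of index at most $m$ in $\Gamma$ has finite index, and $\rho(\Gamma_0)\subseteq G^\circ$. By Theorem~\ref{algebraic}, $\rho(\Gamma_0)$ has derived length at most $k(w,m)$. Since these $\rho$ separate points, the same is true of $\Gamma_0$.
\end{proof}

The next result proves Shalev's conjectures for a class of pro-$p$ groups which contains the $p$-adic analytic groups treated in \cite{BG} and \cite{KOTVW}.

\begin{cor}
\label{prop}
Let $G$ be a pro-$p$ group with an open subgroup which is residually uniform, or residually finitely generated torsion-free nilpotent. Then $G$ is either solvable or randomly free. In the second case, if $G$ is $d$-generated, it has a dense free subgroup of rank $d$.
\end{cor}

\begin{proof}
Let $\Delta$ be the normal core of the given subgroup, and let $m=|G:\Delta|$. The adjoint representation of a uniform group has central kernel and image in $1+2pM_s(\Z_p)$. A finitely generated torsion-free nilpotent pro-$p$ group has a faithful unipotent representation over $\Q_p$. Pull one of these representations back to $\Delta$ and induce it to a representation $\rho$ of $G$. For $g\in\rho(\Delta)$, the map $\lambda\mapsto g^\lambda$ is given by a power series converging on $\Z_p$, so its image has irreducible Zariski closure. Thus $\rho(\Delta)$ has connected Zariski closure. After embedding $\Q_p$ in $\C$, we see that $\rho$ has at most $m$ components.

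Suppose $w$ is a probabilistic identity of $G$, and hence of $\rho(G)$. A probabilistic identity of a compact $p$-adic analytic group vanishes on a product of cosets of an open subgroup \cite[Theorem A]{KOTVW}. Theorem~\ref{algebraic} now bounds the derived length of $\rho(\Delta)$ by $k(w,m)$. So $\Delta$ has derived length at most $k(w,m)+1$, and $G$ is solvable.

The last assertion holds because $d$ random elements generate a $d$-generated pro-$p$ group with positive probability.
\end{proof}

There is also a consequence for finite groups.

\begin{prop}
\label{finite}
Let $G$ be a finite group with $P_G(w)\ge\e>0$. Suppose $G$ has a nilpotent normal subgroup $N$ of index at most $m$ whose Sylow $p$-subgroup has class at most $Cp$ for each prime $p$. Then the derived length of $N$ is bounded in terms of $w,\e,m$ and $C$. In particular, $G$ satisfies an identity depending only on these data.
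\end{prop}

\begin{proof}
The hypotheses pass to quotients, so we may assume that $N$ is a $p$-group. We may also assume that $p$ is large, since otherwise the class is bounded. Thus $G=N\rtimes Q$ with $|Q|\le m$. Let $c=\lfloor\e p/2\rfloor$. The group $\gamma_{c+1}(N)$ has class at most $2C/\e$, so we may factor it out. By the Lazard correspondence, $N=\exp L$ for a Lie ring $L$ with an action of $Q$. For some $t\in Q^n$ with $w(t)=1$, the map $W_1+\cdots+W_c$ vanishes on a proportion at least $\e$ of $L^n$.

Compose this map with a surjective homomorphism $\Z^s\to L^n$ and any homomorphism $L\to\Z/p^a\Z$. We obtain a polynomial of degree at most $c$. Suppose it has a non-zero coefficient. Dividing by a power of $p$ then gives a non-zero polynomial modulo $p$ which vanishes with probability at least $\e>c/p$, contrary to the Schwartz--Zippel lemma. Hence $W_1,\ldots,W_c$ and their linearizations vanish on $L$.

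By Lemma~\ref{word}(ii), some $\delta_k$ is a consequence over $\Q$ of the linearizations of finitely many $W_i$. It therefore vanishes on $L$ when $p$ is large. There are finitely many pairs $(Q,t)$, so the result follows.
\end{proof}

\bigskip

The rest of the paper is devoted to Theorem~\ref{lie}. We shall find a linear functional for which some $\delta_k$ is an almost identity, in a sense close to that of \cite{LS2}. From it we extract a subalgebra of finite codimension, and then a semisimple algebra.

A multilinear form $\Theta(x_1,\ldots,x_N)$ has \emph{partition rank} $\rk\Theta\le r$ if it is a sum of $r$ products $\phi\psi$, where $\phi$ and $\psi$ are multilinear forms in complementary non-empty sets of the variables. For $N=1$, finite partition rank means $\Theta=0$. We use the following known results.

\medskip
\noindent(A) If the fixed subalgebra $L^Q$ of a $Q$-Lie algebra $L$ satisfies a non-zero ordinary identity, then so does $L$ (Linchenko \cite{L}).

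\smallskip
\noindent(B) Let $c_N$ be the dimension of the multilinear part of degree $N$ of the free algebra of a proper variety of Lie algebras. Then $(c_N/N!)^{1/N}\to0$ (Grishkov \cite{G}, Razmyslov \cite{R}).

\smallskip
\noindent(C) Let $\Theta(x_1,\ldots,x_d,y)$ be a multilinear form on finite dimensional complex spaces. If the variety $\{x\mid\Theta(x,\cdot)=0\}$ has codimension at most $r$, then $\rk\Theta$ is bounded in terms of $d$ and $r$ (Cohen and Moshkovitz \cite{CM}).

\smallskip
\noindent(D) A linearly compact complex Lie superalgebra is \emph{primitive} if it has a maximal open subalgebra containing no non-zero ideal. If such a superalgebra is not solvable, its even part contains $\fsl_2$. In finite dimension this follows from \cite[Proposition 1.3.3]{K2}, which says that solvability of the even part implies solvability. In infinite dimension the superalgebra contains a simple linearly compact one \cite[\S1]{CK}, and every superalgebra in Kac's classification \cite{K3} has $\fsl_2$ in its even part.
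\medskip

Fix a non-solvable variety $\cV$ of $Q$-Lie algebras. If it has no non-zero ordinary identity, then by (A) neither does the fixed subalgebra of its free algebra of countable rank. In that case $\cV$ contains $\fsl_2$ with the trivial action. So we assume that $\cV$ has a non-zero ordinary identity.

The intersection of a chain of non-solvable varieties is non-solvable, since a deduction of $\delta_j$ uses only finitely many identities. By Zorn's lemma we may assume that \emph{every proper subvariety of $\cV$ is solvable}.

We shall need superalgebras, which enter as in the work of Kemer \cite{Ke} and Zelmanov \cite{Z}. A \emph{$\cV$-superalgebra} is a Lie superalgebra, with $Q$ acting by even automorphisms, which satisfies the multilinear identities of $\cV$ read with the usual rule of signs. Its even part belongs to $\cV$.

The variety $\cV$ is defined over a countable field, and a countable ultrapower of $\C$ is isomorphic to $\C$ over that field. We may therefore regard an ultraproduct of a sequence of $\cV$-superalgebras as a $\cV$-superalgebra. We also use the Nullstellensatz in the following form: a non-zero commutative $\C$-algebra of countable dimension has a homomorphism onto $\C$.

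Let $\cF$ be the free $\cV$-superalgebra on even generators $x_1,x_2,\ldots$ and countably many odd generators. Let $F$ be the ordinary Lie subalgebra generated by the $x_i$. It is the free algebra for the ordinary identities of $\cV$. Let $A$ be the unital algebra generated by $\ad\cF$, and let $A_m$ be the span of the products of at most $m$ elements of $\ad\cF$. The supersymmetric algebra $S(\cF)$ maps onto $\gr A=\bigoplus A_m/A_{m-1}$.

The spaces built from $\cF$ below all have the form $\bigoplus_N E_N\otimes_{S_N}Y^{\otimes N}$, where $Y$ is the span of the generators and $E_N$ is the multilinear part. This has two standard consequences. First, a multilinear relation among even generators holds, with signs, for all homogeneous elements. Secondly, divide the variables of a multilinear expression into sets, and suppose it is non-zero after being symmetrized in some sets and alternated in the others. Then it remains non-zero when all variables in each set are replaced by one new generator, which is even or odd respectively.

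\begin{lem}
\label{young}
Given $d$ and $m$, the following holds for all large $M$. If $v$ is a non-zero vector in a $\C[S_M^d]$-module, then there is a set $I\subseteq\{1,\ldots,M\}$ of size $m$ such that $(\sigma_1\otimes\cdots\otimes\sigma_d)v\ne0$, where each $\sigma_i$ is the symmetrizer or the alternator of $I$.
\end{lem}

\begin{proof}
Let $d=1$ and $M>(m-1)^2$. Every Young diagram of size $M$ has a row or a column of length at least $m$. So the symmetrizers and alternators of the $m$-element sets cannot all kill a non-zero module. They are permuted by conjugation, so they cannot all kill $v$.

In general, apply this to the $d$ factors in turn, obtaining sets $I_1\supseteq\cdots\supseteq I_d$ with $|I_d|=m$. The symmetrizer or alternator of $I_i$ is a left multiple of that of $I_d$. Hence $I=I_d$ works.
\end{proof}

\begin{prop}
\label{relation}
There exist an ideal $\fa$ of $S(\cF)$ and a non-zero multilinear element $z(x_1,\ldots,x_N)\in S(F)$ such that

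(i) $z(a_1,\ldots,a_N)\in\fa$ for all homogeneous $a_i\in\cF$;

(ii) for each $j$, some even value of $\delta_j$ in $\cF$ is not nilpotent modulo $\fa$.
\end{prop}

\begin{proof}
Given $j$, let $X_1,X_2,\ldots$ be disjoint $2^j$-tuples of distinct even generators. We distinguish two cases.

\medskip\noindent
\emph{Case 1: for all $j$ and $M$, the product $\delta_j(X_1)\cdots\delta_j(X_M)$ has non-zero image in $A_M/A_{M-1}$.}

Let $\fa$ be the kernel of $S(\cF)\to\gr A$. Take a non-zero ordinary multilinear identity of least degree $N+1$. It has the form $u(\ad x_1,\ldots,\ad x_N)x_{N+1}$ for a non-zero multilinear associative polynomial $u$. As $F$ agrees with the free Lie algebra in degrees at most $N$, the element $u$ is non-zero in the enveloping algebra $U(F)$. Its Poincar\'e--Birkhoff--Witt symbol $z\in S(F)$ is non-zero and satisfies (i), because $u$ maps to zero in $A$.

For (ii), put $d=2^j$. Let the $i$th factor of $S_M^d$ permute the $i$th entries of $X_1,\ldots,X_M$. Apply Lemma~\ref{young} to $\delta_j(X_1)\cdots\delta_j(X_M)$ in $S(\cF)/\fa$, and discard the factors with index outside $I$. We find a tuple $X$ of homogeneous generators with $\delta_j(X)^m\notin\fa$. There are finitely many choices for the parities in $X$, so one choice works for all $m$. Odd elements of $S(\cF)$ have square zero, so $\delta_j(X)$ is even.

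\medskip\noindent
\emph{Case 2: for some $j_0$ and $r$ we have $\ad\delta_{j_0}(X_1)\cdots\ad\delta_{j_0}(X_r)\in A_{r-1}$.}

Taking the multilinear component, we write this product as a combination of products of fewer than $r$ operators $\ad\ell$. Here each $\ell$ is a Lie monomial in $Q$-translates of the same variables. Let $E$ be the even part of $\cF$, and substitute elements of $E^{(i)}$ for the variables. We see that a product of $r$ elements of $\ad E^{(i+j_0)}$ is a combination of products of fewer than $r$ elements of $\ad E^{(i)}$. By iteration,
\begin{equation}
\label{short}
(\ad E^{(j_0s)})^s\subseteq\sum_{i<r}(\ad E)^i\qquad\text{for all }s.
\end{equation}

For a multilinear element $z=\sum_i f_ig_i$ of $S^2(F)$ and new variables $y_0,\ldots,y_s$, put $\theta=\ad y_1\cdots\ad y_s$ and
$$z_s=\sum_i\bigl((\ad f_i)\,\theta\,(\ad g_i)+(\ad g_i)\,\theta\,(\ad f_i)\bigr)y_0\in F.$$
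We claim that $z_0=\cdots=z_{r-1}=0$ for some $z\ne0$. Otherwise, the dimensions $c_N$ of the multilinear parts of $F$ satisfy
$$\frac12\binom{2N}{N}c_N^2\le c_{2N+1}+\cdots+c_{2N+r}$$
for all $N$. Put $b_N=c_N/N!$. Then for every $N$ there is $N'$ with $2N<N'\le2N+r$ and
$$b_{N'}\ge\frac{b_N^2}{2r(2N+r)^r}.$$
Starting from $N_0=1$, we get a sequence with $2^i\le N_i\le(r+1)2^i$ and $\log b_{N_{i+1}}\ge2\log b_{N_i}-O(i+1)$. Hence $\log b_{N_i}\ge-O(2^i)$. This contradicts (B) and proves the claim.

Fix such a $z$. For every $s$, the polynomial $z_s$ vanishes on $E^{(j_0s)}$ by (\ref{short}). This $Q$-Lie algebra is not solvable, so it generates $\cV$. Therefore $z_s=0$ for all $s$.

For $m\ge1$, let $\fn_m\subseteq\cF^{\otimes m}$ be the common kernel of the maps
$$f_1\otimes\cdots\otimes f_m\mapsto\pm(\ad f_1)\theta_1(\ad f_2)\theta_2\cdots\theta_{m-1}(\ad f_m),$$
where the $\theta_i\in A$ are homogeneous and the sign is given by the usual rule. Inserting a further tensor factor in any position carries $\fn_m$ into $\fn_{m+1}$. So the elements of the spaces $S^m(\cF)$ whose symmetrizations lie in $\fn_m$ span an ideal $\fa$. The vanishing of all $z_s$ gives (i).

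Since $F^{(j)}$ is not nilpotent, $\delta_j(X_1)\otimes\cdots\otimes\delta_j(X_M)\notin\fn_M$ for all $j$ and $M$. As in Case 1, Lemma~\ref{young} gives a homogeneous value $a$ of $\delta_{j+1}$ with $a^{\otimes m}\notin\fn_m$ for all $m$. Here $a=[b,c]$, where $b$ and $c$ are homogeneous values of $\delta_j$. Expanding $\ad a$ as a supercommutator shows that $b^{\otimes m}\notin\fn_m$ and $c^{\otimes m}\notin\fn_m$ for all $m$. All three of $a,b,c$ are values of $\delta_j$, and at least one of them is even. That one is not nilpotent modulo $\fa$, which proves (ii).
\end{proof}

Call a linear functional $\mu$ on a superalgebra $L$ \emph{deep} if it is non-zero on every $L^{(j)}$. The next proof uses a multilinear form of the principle, due to Ananyan and Hochster \cite{AH}, that forms of large strength are algebraically independent.

\begin{prop}
\label{almost}
There exist a $\cV$-superalgebra $L$, a deep functional $\mu$ on $L$, and $k\ge1$ such that $\mu\circ\delta_k$ has finite partition rank.
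\end{prop}

\begin{proof}
Let $\fa$ and $z$ be as in Proposition~\ref{relation}. The odd elements of $S(\cF)/\fa$ generate a nil ideal. By the Nullstellensatz, for each $j$ there is a homomorphism $S(\cF)/\fa\to\C$ which is non-zero on a value of $\delta_j$. Let $\mu_j$ be its restriction to $\cF$. A value of $\delta_j$ is a value of $\delta_i$ for all $i\le j$. So a non-principal ultraproduct of the pairs $(\cF,\mu_j)$ is a pair $(L,\mu)$ with $\mu$ even and deep. The extension $\mu\colon S(L)\to\C$ kills all values of $z$.

Replace $z$ by a non-zero multilinear element of $S(F)$ of least degree $N$ with this property. Let $P_B$ be the multilinear part of $F$ in the variables indexed by $B$. Then $z$ lies in $\bigoplus_\pi\bigotimes_{B\in\pi}P_B$, where $\pi$ runs over the partitions of $\{1,\ldots,N\}$. Among all blocks of the partitions which occur in $z$, choose a maximal one $B$. Write
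$$z=\sum_i f_ih_i+z',$$
where the $f_i$ form a basis of $P_B$, the $h_i$ are multilinear in the remaining variables and not all zero, and every partition occurring in $z'$ splits $B$ into at least two pieces.

By the minimality of $N$, we can give homogeneous values to the remaining variables so that the numbers $\gamma_i=\mu(h_i)$ are not all zero. (If there are no remaining variables, the $h_i$ are scalars.) Put $f=\sum\gamma_if_i\ne0$. For each choice of parities of the variables in $B$ we have $\mu\circ f=\pm\,\mu\circ z'$, and the right side is a finite sum of products. Thus $\mu\circ f$ has finite partition rank.

Consider all ordinary multilinear polynomials $g$ for which $\mu\circ g$ has finite partition rank. They are closed under linear combinations, renaming of variables, and substitution of $[x_i,y]$ for $x_i$, where $y$ is a new variable. Since
$$[g,y]=\sum_ig(\ldots,[x_i,y],\ldots),$$
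they include all ordinary multilinear consequences of $f$. A multilinear consequence of $f$ in $Q$-Lie algebras is a combination of polynomials $g(x_1^{q_1},x_2^{q_2},\ldots)$, with $g$ an ordinary consequence. So its composition with $\mu$ also has finite partition rank.

Now $f$ defines a proper subvariety of $\cV$, which is solvable. Hence some $\delta_k$ is a consequence of $f$ modulo the identities of $\cV$.
\end{proof}

\begin{prop}
\label{bilinear}
In Proposition~\ref{almost} one can take $k=1$.
\end{prop}

\begin{proof}
Choose $(L,\mu,k)$ with $k$ minimal, and suppose $k\ge2$. Passing to a subalgebra, we may assume that $L$ has countable dimension.

For every $r$ there is an integer $j(r)$ such that, for any functional $\nu$ on any $\cV$-superalgebra $K$,
\begin{equation}
\label{uniform}
\rk(\nu\circ\delta_{k-1})\le r\quad\Longrightarrow\quad\nu(K^{(j(r))})=0.
\end{equation}
Otherwise an ultraproduct would give a deep $\nu$ with $\rk(\nu\circ\delta_{k-1})\le r$, contrary to the minimality of $k$.

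Put $\delta=\delta_{k-1}$ and $d=2^{k-1}$. For $X,X'\in L^d$, write
$$\mu([\delta(X),\delta(X')])=\sum_{i=1}^r\phi_i\psi_i,$$
where $\psi_i$ is the factor involving the last entry of $X'$. Let $Z\subseteq L^d$ be the common zero set of those $\phi_i$ which involve no entry of $X'$. For fixed $X\in Z$, each remaining term is a product of two forms in non-empty sets of entries of $X'$. So (\ref{uniform}) applies to $\nu=\mu([\delta(X),\cdot\,])$. Setting $J=L^{(j(r))}$, we conclude that the form
$$\Theta(X,b)=\mu([\delta(X),b]),\qquad X\in L^d,\ b\in J,$$
vanishes whenever $X\in Z$.

The set $Z$ is defined by at most $r$ homogeneous equations. By (C), the restrictions of $\Theta$ to finite dimensional subspaces have partition rank at most some $r_0$. Consider the problem of writing $\Theta$ as a sum containing $r_0$ products for each splitting of its variables. This is a countable system of polynomial equations in the coefficients of the factors. Every finite subsystem has a solution, so by the Nullstellensatz the whole system has one. Thus $\Theta$ is a sum of a finite number $r_1$ of products.

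Let $J_0\subseteq J$ be the common kernel of those factors which depend on $b$ alone. It has finite codimension in $J$. For $b\in J_0$ we have $\rk\Theta(\cdot,b)\le r_1$, so (\ref{uniform}) gives $\mu([L^{(j(r_1))},b])=0$. Hence the bilinear form $\mu([\cdot,\cdot])$ has finite rank on $L^{(j)}$, where $j=\max(j(r),j(r_1))$. As $\mu$ is deep on $L^{(j)}$, this contradicts $k\ge2$.
\end{proof}

\begin{lem}
\label{codim}
Some $Q$-Lie algebra in $\cV$ has a $Q$-stable subalgebra of finite codimension which contains none of its derived terms.
\end{lem}

\begin{proof}
Take $(L,\mu)$ from Proposition~\ref{bilinear}. One of the two homogeneous components of $\mu$ is deep, so we may assume $\mu$ is homogeneous. Then
$$H=\{a\in L\mid\mu([a,L])=0\}$$
is a subalgebra of finite codimension, and it contains no $L^{(j)}$.

Ignore $Q$ for the moment. Let $K$ be minimal among the subalgebras which contain $H$ and some $L^{(j)}$. Let $K_0$ be a maximal subalgebra of $K$ containing $H$. Then $K_0$ contains no derived term of $L$, and hence none of $K$. The subalgebras
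$$K_{i+1}=\{a\in K_i\mid[a,K]\subseteq K_i\}$$
have finite codimension. The completion $\hat K=\varprojlim K/K_i$ is a primitive linearly compact Lie superalgebra, and it is not solvable.

By (D), the even part of $\hat K$ contains a copy of $\fsl_2$. Choose $i$ so that the closure of $K_i$ does not contain this copy. Since $K$ has dense image in $\hat K$ and $\fsl_2$ is perfect, $K_i$ contains no derived term of the even part of $K$. So it contains none of the even part $L_{\bar0}$ of $L$. The algebra $L_{\bar0}$ and its subalgebra $\bigcap_{q\in Q}(K_i\cap L_{\bar0})^q$ are as required.
\end{proof}

It remains to pass from this subalgebra to a semisimple algebra.

\begin{proof}[Proof of Theorem~\ref{lie}]
It suffices to find a finite dimensional non-solvable algebra in $\cV$, since we can then factor out its radical.

Choose a pair $H\subset L$ as in Lemma~\ref{codim} with $\dim L/H$ minimal. Factoring out the largest ideal contained in $H$, we may assume that this ideal is zero. We may also assume $\dim L=\infty$. There is no $Q$-stable subalgebra $K$ strictly between $H$ and $L$. For if $K$ contained a derived term of $L$, we could replace $L$ by $K$, and otherwise we could replace $H$ by $K$.

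We use the Weisfeiler filtration \cite{W}. Let $L_0=H$, and let $L_{-1}$ be minimal among the subspaces which properly contain $H$ and are stable under $H$ and $Q$. Put
\begin{align*}
L_{-i-1}&=L_{-i}+[L_{-1},L_{-i}] &&(i\ge1),\\
L_{i+1}&=\{a\in L_i\mid[a,L_{-1}]\subseteq L_i\} &&(i\ge0).
\end{align*}
This is a $Q$-stable filtration by subspaces of finite codimension. Since $L_{-1}$ generates $L$, we have $L_{-h}=L$ for some $h$, and $\bigcap L_i=0$. The graded algebra $\fg=\bigoplus\fg_i$, where $\fg_i=L_i/L_{i+1}$, inherits the multilinear identities of $L$, so it lies in $\cV$. For $i\ge0$, no non-zero element of $\fg_i$ centralizes $V=\fg_{-1}$. As $\dim L=\infty$, it follows that $\fg_1\ne0$ and $\fg_0\ne0$.

If $\fg_0$ is not solvable we are done, so suppose it is solvable. By Lie's theorem it has a common eigenvector in $V$. The space $V$ is irreducible under $\fg_0$ and $Q$ together, so it is spanned by common eigenvectors. Hence $\fg_0$ is abelian, $V=\bigoplus V_\alpha$ is a sum of weight spaces, and $Q$ permutes the weights $\alpha$ transitively. The $\fg_0$-module $\fg_1$ embeds in $\mathrm{Hom}(V,\fg_0)$, so it is a sum of weight spaces with weights $-\alpha$. By transitivity every $-\alpha$ occurs.

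Let $e\in\fg_1$ be a non-zero vector of weight $-\alpha$. For $\beta\ne\alpha$ we have $[e,V_\beta]=0$, because $\fg_0$ has only the weight $0$. Let $f\in V_\alpha$ and $h=[e,f]$. If $0\ne v\in V_\beta$ and $[e,v]=0$, then
$$[e,(\ad f)^sv]=s\Bigl(\beta(h)+\frac{s-1}2\alpha(h)\Bigr)(\ad f)^{s-1}v.$$
The grading is bounded below, so there is a least $s\ge1$ with $(\ad f)^sv=0$. For this $s$,
\begin{equation}
\label{string}
\beta(h)=-\frac{s-1}2\,\alpha(h).
\end{equation}
If $\alpha(h)=0$, then (\ref{string}) shows that all weights vanish on $h$, so $h=0$. Thus the kernel of the functional $f\mapsto\alpha([e,f])$ on $V_\alpha$ is the centralizer of $e$ in $V_\alpha$. Since $[e,V]\ne0$, we can choose $f$ with $\alpha(h)\ne0$. Then (\ref{string}) is impossible for $\beta=\alpha$, so this centralizer is zero. Therefore $\dim V_\alpha=1$. As $\alpha([e,f])\ne0$ for every non-zero $e$ of weight $-\alpha$, that weight space of $\fg_1$ also has dimension $1$.

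We now have bases $\{e_\alpha\}$ of $\fg_1$ and $\{f_\alpha\}$ of $\fg_{-1}$ with $[e_\alpha,f_\beta]=0$ for $\alpha\ne\beta$, and each pair $e_\alpha,f_\alpha$ generates $\fsl_2$. Take the subalgebra generated by the local part $\fg_{-1}\oplus\fg_0\oplus\fg_1$, and factor out its largest graded ideal which meets the local part trivially. This ideal is $Q$-stable, so the quotient $\mathfrak s$ lies in $\cV$. It contains $\fsl_2$.

The algebra $\mathfrak s$ is the minimal graded Lie algebra with the given local part, and is determined by that local part \cite[Proposition 4]{K1}. Hence the involution
$$e_\alpha\mapsto-f_\alpha,\qquad f_\alpha\mapsto-e_\alpha,\qquad h\mapsto-h\quad(h\in\fg_0)$$
extends to an automorphism of $\mathfrak s$ which reverses the grading. The negative part of $\mathfrak s$ is finite dimensional, so $\mathfrak s$ is finite dimensional. This completes the proof.
\end{proof}

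\end{document}
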